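\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\bD{\mathbb D}
\def\CP{\mathbb{CP}}\def\RP{\mathbb{RP}}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\cF{\mathcal F}\def\cO{\mathcal O}\def\cN{\mathcal N}
\def\zD{\mathcal D}\def\zE{\mathcal E}
\def\Gf{\mathfrak f}\def\Gm{\mathfrak m}
\def\GC{\mathfrak C}\def\GD{\mathfrak D}\def\GS{\mathfrak S}
\def\del{\partial}
\def\PSL{\operatorname{PSL}}\def\pr{\operatorname{pr}}
\def\Imag{\operatorname{Im}}\def\Real{\operatorname{Re}}
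\def\diam{\operatorname{diam}}

\title{The classification of space-like Zoll Einstein-Weyl spaces\\
via LeBrun-Mason type twistor correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the smooth Einstein-Weyl 3-manifolds of signature $(-++)$ whose
space-like geodesics are all closed, with no assumption on their topology,
causality or asymptotic behavior. Up to a double cover, they correspond
bijectively to those smooth totally real spheres in $\CP^1\times\CP^1$ which are
graphs of orientation-reversing homeomorphisms. The space is conformally compact
exactly when the homeomorphism is a diffeomorphism, and this can fail.
We thereby determine the exact range of a correspondence conjectured by Nakata,
and answer a question of LeBrun and Mason in the negative.
\end{abstract}

\noindent
{\it Mathematics Subject Classifications} (2020): 53C28, 53C50, 53C22, 32G10.

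\section{Introduction}

Indefinite Einstein-Weyl 3-manifolds with closed space-like geodesics have been
obtained from the following twistor data:
\begin{itemize}
\item[(E1)] small perturbations of the standard totally real sphere
 $\{(\eta,\bar\eta^{-1})\}$ in $Z=\CP^1\times\CP^1$ (Nakata \cite{Na}),
\item[(E2)] graphs in $Z$ of arbitrary orientation-reversing diffeomorphisms of
 $\CP^1$ (LeBrun and Mason \cite{LM09}),
\item[(E3)] certain compact surfaces carrying nodal rational curves
 (Honda and Nakata \cite{HN}, Honda \cite{Ho}).
\end{itemize}
All three are global real forms of the Hitchin correspondence \cite{Hi}.
The strongest general result so far concerns (E2). LeBrun and Mason proved that it
gives exactly the space-time oriented Einstein-Weyl spaces which are globally
hyperbolic and conformally compact. They asked whether it also accounts for all
the spaces with closed space-like geodesics. The papers \cite{HN,Ho} leave open
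whether the examples (E3) satisfy the hypotheses of \cite{LM09}.

In this article we find all such spaces. We first give the definitions and recall
the conjecture of \cite{Na}. Manifolds and structures are of class $C^\infty$.

\begin{Def}
An {\it Einstein-Weyl space} is a connected 3-manifold $M$ with a conformal class
$[g]$ of signature $(-++)$ and a torsion-free connection $\nabla$ preserving $[g]$,
whose symmetrized Ricci tensor is a multiple of $g$. It is {\it space-like Zoll}
if every maximal space-like geodesic is closed, that is, periodic after a change of
parameter. A {\it space-time orientation} consists of a time orientation and a
continuous orientation of the circles of null directions.
\end{Def}

We do not assume that the closed geodesics are simple, or that their periods are
locally bounded.

\begin{Conj}[{\cite[Conjecture 1.4]{Na}}]\label{conj}
Up to equivalence, space-like Zoll Einstein-Weyl structures on $S^2\times\R$
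correspond naturally and bijectively to totally real embedded spheres in $Z$,
at least near the standard objects.
\end{Conj}

\begin{Def}
Let $N\subset Z$ be a smoothly embedded sphere, and let $f_i=\pr_i|_N$ be its two
projections to $\CP^1$. We call $N$ {\it admissible} if it is totally real,
$f_1$ and $f_2$ are homeomorphisms, and $f_2\circ f_1^{-1}$ reverses orientation.
We orient $N$ by $f_1$.
\end{Def}

The maps $f_i$ may have critical points, so the homeomorphism $f_2\circ f_1^{-1}$
need not be differentiable. Let $\bD$ be the closed unit disk. A {\it holomorphic
disk on} $(Z,N)$ is a continuous map $u=(u_1,u_2):(\bD,\del\bD)\to(Z,N)$ which is
holomorphic in the interior. Its {\it degree} is the degree of the map
\begin{equation}\label{eq:double}
 \hat u:\CP^1\to N,\qquad
 \hat u(z)=\begin{cases} f_1^{-1}(u_1(z)) & (|z|\le1),\\
 f_2^{-1}(u_2(1/\bar z)) & (|z|\ge1).\end{cases}
\end{equation}
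Let $M_N$ be the set of disks of degree one modulo reparametrization, and let
$\GD_x$ be the disk corresponding to $x\in M_N$. Our first theorem extends
\cite[Theorem 1.6]{Na}, in the smooth category, to every admissible sphere.

\begin{Thm}\label{thm:A}
Let $N$ be admissible. Then the disks $\GD_x$ are embedded, $M_N$ is diffeomorphic
to $S^2\times\R$, and $M_N$ has a unique Einstein-Weyl structure with the
following properties.
\begin{enumerate}
\item The maximal null surfaces are the sets
 $\GS_p=\{x\mid p\in\del\GD_x\}$ with $p\in N$.
\item The maximal time-like geodesics are the sets
 $\GC_p=\{x\mid p\in\GD_x\}$ with $p\in Z\setminus N$.
\item The maximal null geodesics are the sets $\GC_{p,v}$ of those $x$ for which
 $v$ is a positive tangent vector of $\del\GD_x$, with $0\neq v\in T_pN$.
\item The maximal space-like geodesics are the sets $\GC_{p,q}=\GS_p\cap\GS_q$ with
 $p\ne q$ in $N$, and each of them is an embedded circle.
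\end{enumerate}
This structure is globally hyperbolic and has a natural space-time orientation.
\end{Thm}

The main theorem states that nothing else occurs.

\begin{Thm}\label{thm:B}
\begin{enumerate}
\item The map $N\mapsto M_N$ is a bijection from admissible spheres, modulo
 $\PSL(2,\C)\times\PSL(2,\C)$, to isomorphism classes of space-time oriented
 space-like Zoll Einstein-Weyl spaces.
\item A space-like Zoll Einstein-Weyl space without space-time orientation is the
 quotient of some $M_N$ by a fixed-point-free automorphism of order two, unless it
 is itself isomorphic to some $M_N$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}
\begin{enumerate}
\item $M_N$ is conformally compact in the sense of \cite{LM09} if and only if
 $f_1$ and $f_2$ are diffeomorphisms.
\item There are space-like Zoll Einstein-Weyl structures on $S^2\times\R$, with all
 space-like geodesics simple, which do not arise from {\rm(E2)}.
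\item The correspondence of Conjecture \ref{conj} is defined and injective on all
 space-like Zoll structures on $S^2\times\R$. Its image contains a
 $C^1$-neighborhood of the standard sphere. The image omits some totally real spheres
 which are isotopic to the standard one through totally real spheres.
\end{enumerate}
\end{Cor}

Thus Conjecture \ref{conj} holds near the standard sphere and fails globally.
Here neighborhoods are taken on the twistor side; we put no topology on the set of
Einstein-Weyl structures. Theorem \ref{thm:B} also shows that the spaces (E3) are
globally hyperbolic and of the form $M_N$. We do not decide whether they are
conformally compact.

Several of our tools come from earlier work. The passage from a family of disks to a
connection is due to Nakata \cite{Na}. The doubling (\ref{eq:double}), the use of area
as a time function and the continuity method come from \cite{LM09}, where the
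description of the twistor space by time-like geodesics and null surfaces is also
indicated. The blowing down of a disk bundle goes back to \cite{LM02}; see
\cite{Ro,BP} for its formulation in polar coordinates. Our use of a Baire argument
together with Montgomery's theorem is modeled on Epstein's work on periodic flows
\cite{Ep}. Mounoud and Suhr \cite{MoS} proved a two-dimensional analogue of some of our
conclusions: a Lorentzian cylinder with closed space-like geodesics is globally
hyperbolic, and any two such geodesics meet.

The article is arranged as follows. Section \ref{S:EW} collects local facts.
In Sections \ref{S:disks} and \ref{S:construct} we study the disks on an admissible
sphere and construct $M_N$. The converse occupies the next three sections.
We determine the geometry of a single null surface in Section \ref{S:proj}, prove that
the null surfaces form a sphere in Section \ref{S:null}, and embed this sphere in
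$\CP^1\times\CP^1$ in Section \ref{S:twistor}. The proofs are completed in
Section \ref{S:corr}.

\section{Einstein-Weyl structures}\label{S:EW}

We recall the description given in \cite[Section 3]{Na}. Let $M$ be an Einstein-Weyl
space, let $\varpi:\cZ\to M$ be the $\CP^1$-bundle of complex null planes, and let
$\cZ_\R$ be the circle bundle of real null planes. In a local orthonormal frame with
$e_1$ time-like, the null plane $\Pi_\zeta$ with fiber coordinate $\zeta=\xi+i\eta$
consists of the vectors $v=\sum v^je_j$ for which
$$ \sigma_v(\zeta):=(1+\zeta^2)v^1+(1-\zeta^2)v^2+2\zeta v^3=0. $$
A real vector $v\ne0$ is space-like, null or time-like according as $\sigma_v$ has two
simple zeros, one double zero, or no zero on $\R\cup\{\infty\}$.
The plane $\Pi_\zeta$ is spanned by $\Gm_1=-e_1+e_2+\zeta e_3$ and
$\Gm_2=\zeta(e_1+e_2)-e_3$. Their horizontal lifts have the form
$\tilde\Gm_j=\Gm_j+\alpha_j\del_\zeta$, where $\alpha_j$ is a real polynomial in $\zeta$. Put
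$$ \zE=\langle\tilde\Gm_1,\tilde\Gm_2,\del_{\bar\zeta}\rangle\subset T_\C\cZ,\qquad
 \zD=\langle\Gm_1+\alpha_1\del_\xi,\ \Gm_2+\alpha_2\del_\xi\rangle\subset T\cZ_\R. $$
A space-time orientation selects a half $\cZ_+=\{\eta\geq0\}$ of $\cZ$.

\begin{Prop}[{\cite[Propositions 3.8, 3.9]{Na}}]
The distributions $\zE$ and $\zD$ are involutive. There is a smooth real line field
$L\subset\zE$ with $L\otimes\C=\zE\cap\overline\zE$ off $\cZ_\R$ and $L\subset\zD$ on
$\cZ_\R$. Its integral curves are the lifts of the time-like geodesics off $\cZ_\R$,
and the lifts of the null geodesics on $\cZ_\R$.
\end{Prop}

Each leaf of $\zD$ is immersed by $\varpi$ as a totally geodesic surface, which we call
a {\it null surface}. A space-like geodesic lies on the two null surfaces given by the
two null planes containing its tangent line. The null surfaces therefore determine
$[g]$ and the space-like geodesics. Hence they determine the projective class of
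$\nabla$, and so $\nabla$ itself.

The normal bundle $\nu=T\cZ_\R/\zD$ is flat along the leaves. Let $\delta$ be the
direction of the class of $\del_\xi$ in $\nu$.

\begin{Lem}\label{lem:turn}
In a flat trivialization of $\nu$ along a leaf, $\delta$ is constant in the direction $L$
and turns with non-zero speed in every other direction.
\end{Lem}
\begin{proof}
We identify $\nu/\langle\del_\xi\rangle=TM/\Pi_\xi$ with $\R$ by $v\mapsto\sigma_v(\xi)$.
Modulo $\del_\xi$ we have $[\Gm_j+\alpha_j\del_\xi,\del_\xi]\equiv-\del_\xi\Gm_j$.
Differentiating $\sigma_{\Gm_j(\xi)}(\xi)=0$, we see that the turning speed in the
direction $v\in\Pi_\xi$ is a non-zero multiple of $\sigma_v'(\xi)$. This vanishes exactly
when $v$ is null.
\end{proof}

We shall also use the following recognition theorem.

\begin{Prop}[{\cite[Proposition 8.1 and its proof]{Na}}]\label{prop:machine}
Let $\varpi:\cX\to M$ be a $\CP^1$-bundle over a connected 3-manifold. Let $\rho$ be a
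fiberwise antiholomorphic involution whose fixed circle bundle $\cX_\R$ divides $\cX$
into disk bundles $\cX_\pm$. Let $E\subset T_\C\cX$ be a distribution of complex
3-planes, smooth and involutive on $\cX_+$, such that
\begin{itemize}
\item $\rho_*E=\overline E$, and $E+\overline E=T_\C\cX$ off $\cX_\R$;
\item $E\cap\ker\varpi_*$ is the $(0,1)$-tangent bundle of the fibers;
\item on each fiber, $c_1(E)=-4$ and $\varpi_*(E\cap\overline E)$ is not constant.
\end{itemize}
Then $M$ has a unique smooth Einstein-Weyl structure whose null surfaces are the
projections of the leaves of $E\cap T\cX_\R$. The map $z\mapsto\varpi_*E_z$ identifies
$(\cX,E)$ with $(\cZ,\zE)$.
\end{Prop}

\section{Holomorphic disks}\label{S:disks}

Let $N$ be admissible. A holomorphic disk with boundary on a smooth totally real
surface is smooth up to the boundary \cite{IS}. For graphs of diffeomorphisms, the
next lemma is contained in \cite{LM09}.

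\begin{Lem}\label{lem:embedded}
Let $u$ be a disk of degree one. Then $\hat u$ is a homeomorphism, $u$ is a smooth
embedding, and $u^{-1}(N)=\del\bD$. The normal bundle of $u$ has Maslov index $2$.
\end{Lem}
\begin{proof}
If one of the $u_i$ were constant, then $u|_{\del\bD}$ would be constant because $f_i$
is injective, and $u$ would have degree zero. So $\hat u$ is constant on no arc of the
equator. On the union $H$ of the two open hemispheres, $\hat u$ is open and has positive
local degrees. Each point outside the nowhere dense set $u(\del\bD)$ thus has exactly one
preimage. By openness, $\hat u(z)\ne\hat u(z')$ whenever $z\in H$ and $z'\neq z$.

Suppose that $\hat u(a)=\hat u(b)$ for distinct $a,b\in\del\bD$. The chord $[a,b]$ is
mapped onto a Jordan curve $K$. The two parts into which it divides the open disk are
mapped to opposite sides of $K$, and the outer hemisphere is mapped to one side.
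Hence one of the two equatorial arcs from $a$ to $b$ is mapped into the closures of both
sides, that is, into $K$. Its image misses that of the open chord, so $\hat u$ is constant
on this arc. This is impossible, so $\hat u$ is a homeomorphism. It follows that $u$ is
injective, that $u^{-1}(N)=\del\bD$, and that the $u_i$ are univalent in the interior.

Suppose that $du=0$ at a boundary point, which we take as $z=0$ in the upper half-plane.
Each $u_i$ omits an open set, so we may regard it as a bounded univalent function.
Koebe's distortion theorem gives $|u_i'(\sqrt{-1}\,y)|\ge cy$ for small $y>0$, with $c>0$.
Therefore
$$ u_i(z)=u_i(0)+a_iz^2+O(|z|^3),\qquad a_i\neq0. $$
In a chart of $N$ centered at $u(0)$, the boundary curve is $t^2v+O(t^3)$ with
$df_i(v)=a_i$. For small $s>0$, the point $r=-sv$ of this chart satisfies
$f_i(r)=u_i(0)-sa_i+O(s^2)$. By Hurwitz's theorem, applied to
$s^{-1}(u_i(\sqrt s\,z)-u_i(0))$ near $z=\sqrt{-1}$, each $u_i$ takes the value $f_i(r)$ at an
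interior point. Then $r$ has a preimage under $\hat u$ in each open hemisphere, which is a
contradiction. So $u$ is an embedding.

Let $\Omega\subset N$ be the image of the open unit disk under $\hat u$. The cycle
$u(\bD)-\Omega$ has degree $0$ under $\pr_1$ and degree $1$ under $\pr_2$, so $c_1(Z)$ takes
the value $2$ on it. Since $TZ|_\Omega=TN|_\Omega\otimes\C$, the total Maslov index of $u$ is
$4$. The tangent bundle of $\bD$ accounts for $2$.
\end{proof}

We write $C_x=\del\GD_x$, and we write $\Omega_x$ for the domain $\Omega$ above, whose
oriented boundary is $C_x$.

By the deformation theory of disks (\cite{Le}, \cite[Appendix C]{MS}), an embedded disk
with normal Maslov index $2$ is Fredholm regular and its doubled normal bundle is $\cO(2)$.
Thus $M_N$ is a smooth 3-manifold, at this stage possibly empty or disconnected.
The space $T_xM_N$ consists of the real sections of $\cO(2)$, and we again write $\sigma_v$
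for the section given by $v$. On the boundary, $\sigma_v$ is the normal velocity of $C_x$
in $N$. For a smooth family of admissible spheres, the spaces $M_N$ form a manifold which
maps submersively to the parameter space.

The K\"ahler form used in \cite{LM09} to obtain compactness degenerates at the critical
points of the $f_i$. We use the length-area method instead.

\begin{Lem}\label{lem:compact}
Let $N_s$, $s\in[0,1]$, be a smooth family of admissible spheres, and let $\varepsilon>0$.
The set of pairs $(s,x)$ with $x\in M_{N_s}$ and $\diam C_x\geq\varepsilon$ is compact.
\end{Lem}
\begin{proof}
Parametrize each such disk so that the cube roots of unity have images at mutual
distances at least $\varepsilon/2$. By univalence, the spherical areas of $u_1$ and $u_2$ are
bounded by the area of $\CP^1$. Given $z_0\in\CP^1$ and a small $r_0>0$, the
Courant-Lebesgue lemma provides a circle about $z_0$, of radius between $r_0$ and
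$\sqrt{r_0}$, with the following property. Its part in $\bD$ under $u_1$, and its other part
under $u_2(1/\bar z)$, have images of length $O(|\log r_0|^{-1/2})$.

The maps $f_i^{-1}$ have a modulus of continuity independent of $s$. So $\hat u$ sends this
circle to a Jordan curve of uniformly small diameter, and one side of that curve has
uniformly small diameter. The exterior of the circle contains two of the cube roots of
unity. Since $\hat u$ is a homeomorphism, the small side is the image of the interior.

The maps $\hat u$ are therefore equicontinuous, and a uniform limit is again a disk of degree
one. The derivatives of $u$ are bounded, since otherwise rescaling would produce a
non-constant limit, contrary to equicontinuity. Elliptic estimates \cite[Appendix B]{MS}
now give convergence in $C^\infty$.
\end{proof}

\section{Construction of Einstein-Weyl spaces}\label{S:construct}

Let $\varpi:\cX_+\to M_N$ be the universal disk, with boundary $\cX_\R$, and let
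$\Gf:(\cX_+,\cX_\R)\to(Z,N)$ be the evaluation map. Let $S(TN)\cong\RP^3$ be the bundle of
tangent directions of $N$. The positive tangents of the curves $C_x$ define a map
$\tilde\Gf:\cX_\R\to S(TN)$. Fix an area form of total area $1$ on $N$, and let $\tau(x)$ be the
area of $\Omega_x$.

\begin{Prop}\label{prop:fibration}
The map $\Theta=(\tilde\Gf,\tau\circ\varpi):\cX_\R\to S(TN)\times(0,1)$ is a diffeomorphism.
In particular, $M_N$ is non-empty, connected and simply connected.
\end{Prop}
\begin{proof}
A vector in the kernel of $\tilde\Gf_*$ projects to some $v$ for which $\sigma_v$ has a double
zero on the boundary. If $v\neq0$, then $\sigma_v$ has constant sign, so $d\tau(v)\ne0$. If
$v=0$, the vector vanishes because $C_x$ is immersed. So $\Theta$ is a local diffeomorphism.

If $\diam C_x$ is small, then $\tau(x)$ is close to $0$ or $1$. Hence $\Theta$ is proper by
Lemma \ref{lem:compact}, and it is a covering of some finite degree $d(N)\ge0$.
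The same argument with a parameter shows that $d(N)$ is independent of the area form and
constant in smooth families.

For the standard sphere, $\hat u$ is a M\"obius transformation, so the curves $C_x$ are all the
oriented round circles. Thus $d=1$ in this case. The orientation-reversing diffeomorphisms of
$S^2$ form a connected set \cite{Sm}, so $d=1$ for all their graphs.

Now let $N$ be any admissible sphere. By Sard's theorem, the critical set of each
homeomorphism $f_i$ is nowhere dense. Choose $p\in N$ at which both are regular. The germ of
$f_2\circ f_1^{-1}$ at $f_1(p)$ extends to an orientation-reversing diffeomorphism. Its graph
$N'$ shares with $N$ a disk $B$ about $p$, and we choose area forms which agree on $B$.
By Lemma \ref{lem:compact}, the diameter of $\Omega_x$ tends to $0$ as $\tau(x)\to0$, for both
$N$ and $N'$. The disks of degree one with $\overline\Omega_x\subset B$ are the same for the two
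spheres. So for small $t$ the two coverings have the same fiber over $(p,v,t)$, and
$d(N)=d(N')=1$.

The tangent lift of an embedded circle generates $\pi_1(S(TN))$. Hence a fiber of $\varpi$
generates $\pi_1(\cX_\R)$, and $M_N$ is simply connected.
\end{proof}

\begin{Prop}\label{prop:construct}
$M_N$ has a unique Einstein-Weyl structure whose null surfaces are the sets $\GS_p$.
It is space-like Zoll. Moreover $\cX_+$ is identified with $\cZ_+$ in such a way that
$\zE=\Gf_*^{-1}(T^{0,1}Z)$.
\end{Prop}
\begin{proof}
Let $E$ be the kernel of the $(1,0)$-part of $\Gf_*:T_\C\cX_+\to T_\C Z$. The disks are immersed
and the sections $\sigma_v$ have no common zero, so this $(1,0)$-part is onto at every point.
Hence $E$ is a smooth involutive bundle of rank $3$, and its vertical part is spanned by
$\del_{\bar\zeta}$. Along $\cX_\R$, it is spanned by $\del_{\bar\zeta}$ and the real planes
tangent to the fibers of $\Gf:\cX_\R\to N$. It therefore extends by reflection to the fiberwise
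double $\cX$.

On each fiber of $\cX$, the bundle $E/\langle\del_{\bar\zeta}\rangle$ is the kernel of the
evaluation map $\C^3\to\cO(2)$. So $c_1(E)=-2-2=-4$. At an interior point $\zeta$, the values of
the real sections fill the fiber of $\cO(2)$. Thus $\Gf$ is a submersion there and
$E+\overline E=T_\C\cX$. Finally, $\varpi_*(E\cap\overline E)$ is spanned by the real section
vanishing at $\zeta$, which varies with $\zeta$.

Proposition \ref{prop:machine} now gives the structure. The fibers of $\Gf:\cX_\R\to N$ are
connected by Proposition \ref{prop:fibration}, so they are the leaves of $\zD$. We take
$\cX_+$ as the positive half and let $\tau$ increase toward the future.

Let $v\in T_xM_N$ be space-like, and let $p,q\in C_x$ be the two zeros of $\sigma_v$.
The totally geodesic surfaces $\GS_p$ and $\GS_q$ meet transversally, so each component of
their intersection is a geodesic. The component through $x$ is tangent to $v$.
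The intersection is compact by Lemma \ref{lem:compact}, so this geodesic is an embedded circle.
\end{proof}

\section{Projective structures on null surfaces}\label{S:proj}

We now turn to the converse. The following proposition applies to each leaf of $\zD$ in a
space-like Zoll space, with the foliation by null geodesics.

\begin{Prop}\label{prop:leaf}
Let $S$ be a connected surface with a torsion-free connection and a foliation $\cF$ by
geodesics. Suppose that every maximal geodesic transverse to $\cF$ is closed. Let $G$ be the
set of transverse geodesics in the universal cover $\tilde S$, and let $\Gamma=\pi_1(S)$.
\begin{enumerate}
\item Each member of $G$ crosses each leaf in $\tilde S$ exactly once, so $G\cong\R^2$.
\item $\Gamma$ is infinite cyclic, and it acts on $G$ through a finite group.
\item Any two members of $G$ meet.
\end{enumerate}
\end{Prop}

We begin with some generalities. Since $\tilde S$ is foliated, it is a plane. Each leaf is a
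closed line which separates it, and a transversal meets each leaf at most once. Thus each
$\gamma\in G$ is an embedded line covering a closed geodesic. Its stabilizer $\Gamma_\gamma$ is
infinite cyclic, and a compact set meets only finitely many translates of $\gamma$.

For a leaf $\ell$, the set $G_\ell$ of geodesics crossing $\ell$ is identified with $\R^2$ by
initial data. These charts make $G$ a connected smooth surface, a priori not Hausdorff, on
which $\Gamma$ acts smoothly. We use Montgomery's theorem \cite{Mo}: a homeomorphism of a
connected manifold, all of whose points are periodic, has finite order.

\begin{Lem}\label{lem:W}
Let $W\subset G$ be a non-empty connected open set. Suppose that $g\in\Gamma\setminus\{1\}$
preserves $W$ and that each point of $W$ is periodic under $g$.
\begin{enumerate}
\item All members of $W$ cross the same leaves, and some power $g^n$ with $n>0$ fixes $W$
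 pointwise.
\item Any two distinct members of $W$ meet. The number of their intersection points modulo
 $g^n$ equals the number of zeros, modulo $g^n$, of any non-zero normal Jacobi field along a
 member of $W$.
\item Each point of $W$ has a finite orbit under the stabilizer of $W$ in $\Gamma$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $\gamma$ is fixed by $g^k$, $k>0$, and crosses $\ell$. Then the leaves crossed by
$\gamma$ are the leaves $g^{jk}\ell$ together with those which separate two of them.
Hence all members of $W\cap G_\ell$ cross the same leaves. By connectedness the same holds in
all of $W$. So $W$ lies in one chart, and Montgomery's theorem gives {\it 1}.

The members of $W$ descend to a smooth family of closed curves in $\tilde S/\langle g^n\rangle$.
Distinct geodesics meet transversally, so the number of intersection points is constant on the
connected set of pairs of distinct members. Near the diagonal, it is the number of zeros of a
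Jacobi field. To see that it is positive, we may assume that $n$ is even. Two independent normal
Jacobi fields then form a periodic curve in $\R^2\setminus\{0\}$. Their Wronskian does not vanish,
so this curve winds around the origin. This proves {\it 2}.

If $kW=W$ and $\gamma\in W$, then $k\gamma$ meets $\gamma$ and is invariant under $g^n$.
So it meets a fixed compact arc of $\gamma$. Only finitely many translates of $\gamma$ do so,
which proves {\it 3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leaf}]
Let $R$ be the set of points of $G$ having a neighborhood which is fixed pointwise by a
non-trivial element of $\Gamma$. It is open and $\Gamma$-invariant. On a component $W$ of $R$, the
commensurability class of the infinite cyclic group $\Gamma_\gamma$ is locally constant, hence
constant. So Lemma \ref{lem:W} applies to $W$, with $g$ any non-trivial element fixing a point of $W$.

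We claim that $B=G\setminus R$ is empty. Otherwise we work in a chart $G_\ell=\R^2$ which meets $B$.
This chart is covered by the fixed sets of the countably many non-trivial elements of $\Gamma$, and
each fixed set is locally closed. By Baire's theorem there are $h\ne1$, $b\in B$ and $r>0$ such that
$h$ fixes every point of $B$ within distance $2r$ of $b$. Let $U$ be the open disk of radius $r$
about $b$.

Take $\gamma\in U\cap R$, and let $W$ be its component in $R$. Let $\beta$ be a point of $B$ nearest
to $\gamma$, so that $h\beta=\beta$. The open disk $\Delta$ centered at $\gamma$ with $\beta$ on its
boundary lies in $W$. The tangent cones of $\Delta$, $h\Delta$ and $h^2\Delta$ at $\beta$ are three open
half-planes, so two of them overlap. Therefore $h^2W=W$. By {\it 3} of Lemma \ref{lem:W}, $\gamma$ is
periodic under $h$.

Thus every point of $U$ is periodic under $h$. The invariant open set $\bigcup_jh^jU$ is connected,
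since each $h^jU$ contains $b$. Applying Lemma \ref{lem:W} to it, we obtain $b\in R$. This
contradiction proves the claim.

We can now apply Lemma \ref{lem:W} to $W=G$. Every leaf is crossed by some geodesic, so {\it 1}
and {\it 3} follow. The stabilizers $\Gamma_\gamma$ have finite index in $\Gamma$, and $\Gamma$ is
torsion-free because it acts freely on a plane. Hence $\Gamma\cong\Z$, and {\it 2} follows.
\end{proof}

The return map of a closed geodesic of $S$ is the germ of an element of $\Gamma$ acting on $G$.
In particular, it has finite order.

\section{The space of null surfaces}\label{S:null}

Let $M$ be a space-time oriented space-like Zoll Einstein-Weyl space. Then $\nu$ is oriented. Put
$$ \cY=\{(a,b)\in\cZ_\R\times_M\cZ_\R\mid a\neq b\}, $$
and let $\kappa_1,\kappa_2:\cY\to\cZ_\R$ be the projections. By means of the line $a\cap b$ and the
order of the pair, $\cY$ is identified with the bundle of oriented space-like directions.
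It has connected fibers, and it is foliated by circles, namely the lifts of the oriented
space-like geodesics. Exchanging $a$ and $b$ reverses the geodesic.

For such a circle $\gamma$, let $S_i$ be the leaf of $\zD$ containing $\kappa_i\gamma$, and let $h_i$ be
the holonomy of $\zD$ along $\kappa_i\gamma$.

\begin{Lem}\label{lem:holonomy}
The germs $h_1$ and $h_2$ have the same finite order $n(\gamma)$. The $n(\gamma)$-fold iterate of
$\gamma$ depends continuously on its initial point in $\cY$. Along this iterate, the winding number
of $\delta$ in each of $S_1$ and $S_2$ has absolute value $m$, where $m\geq1$ depends only on $M$.
The universal cover of $M$ is space-like Zoll.
\end{Lem}
\begin{proof}
We have $T\gamma=\kappa_{1*}^{-1}\zD\cap\kappa_{2*}^{-1}\zD$. So a small transversal to $\gamma$ is
identified with a product $V_1\times V_2$ of transversals to $\zD$, and the return map is
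$h_1\times h_2$. The slice $\{0\}\times V_2$ consists of geodesics of $S_1$. Thus $h_2$ is the return
map of $\gamma$ within $S_1$, and it has finite order by Proposition \ref{prop:leaf}. The same holds
for $h_1$. Both germs preserve orientation, so they are conjugate to rotations.

Let $n(\gamma)$ be the order of $h_1\times h_2$. A nearby circle closes after $j$ turns, where $j$ divides
$n(\gamma)$, and its return map has order $n(\gamma)/j$. This proves the continuity.

Let $m_i$ be the absolute winding number of $\delta$ in $S_i$ along the iterate. It is positive by Lemma
\ref{lem:turn}, and it is constant on $\cY$ by continuity. Exchanging $a$ and $b$ gives $m_1=m_2$.
Since $h_i$ is a rotation through $\pm2\pi m_i/n(\gamma)$, the two germs have the same order.

The fiber of $\cY$ over $x\in M$ is connected. Hence the iterate of a geodesic through $x$ is homotopic
to its inverse, with base point $x$. So every space-like geodesic has finite order in $\pi_1(M)$, and
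its lifts are closed.
\end{proof}

For the rest of this section and in the next, we assume that $M$ is simply connected.
Let $N$ be the leaf space of $\zD$, and let $\Gf:\cZ_\R\to N$ be the quotient map.

\begin{Prop}\label{prop:sphere}
$N$ is a smooth sphere and $\Gf$ is a submersion. Each fiber $\varpi^{-1}(x)$ of $\cZ_\R$ is embedded by
$\Gf$ as an oriented circle $C_x$. For $p\neq q$, the set $\GC_{p,q}=\{x\mid p,q\in C_x\}$ is a single
simple closed geodesic. It crosses each null geodesic of the leaf $p$ exactly once.
\end{Prop}
\begin{proof}
{\it Step 1: $N$ is an orbifold.}
The fundamental group of a leaf is cyclic, and a geodesic represents a non-zero element of it.
By Lemma \ref{lem:holonomy}, the holonomy group of each leaf is therefore a finite group of rotations.

Suppose that $a_j\to a$ and $a'_j\to a'$ in $\cZ_\R$, where $a_j$ and $a_j'$ lie on the same leaf.
In that leaf choose space-like geodesics through $a_j$ and $a_j'$ whose initial directions converge in
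$\cY$. These two geodesics meet, by Proposition \ref{prop:leaf}. Following one and then the other, we
obtain a leafwise path from $a_j$ to $a_j'$. By the continuity in Lemma \ref{lem:holonomy}, a subsequence of
these paths converges to a leafwise path from $a$ to $a'$.

Hence $N$ is Hausdorff. Taking $a=a'$, we also see that two points of a sufficiently small transversal $V$
at $a$ lie on the same leaf only if they are related by the holonomy group $H$. So $N$ is a connected
orbifold with charts $V/H$, whose only singularities are cone points.

{\it Step 2: the geodesics of one leaf.}
Let $p$ be a non-singular point of $N$, let $S$ be the corresponding leaf, and use the notation of
Proposition \ref{prop:leaf}. For every geodesic of $S$ we have $h_1=1$, and hence $h_2=1$.
A non-trivial diffeomorphism of $\R^2$ of finite order has a fixed point at which its germ is non-trivial.
So $\Gamma$ acts trivially on $G$. Thus $G$ is the set of space-like geodesics of $S$, and each of them is a
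simple curve crossing every null geodesic of $S$ once.

Define $\phi:G\to N$ by $\phi(\gamma)=\Gf(\kappa_2\gamma)$. By the product description in Lemma
\ref{lem:holonomy}, $\phi$ lifts locally to diffeomorphisms into the orbifold charts. Its derivative
identifies the normal Jacobi fields of $\gamma$ in $S$ with the flat sections of $\nu$ along $\kappa_2\gamma$.
A Jacobi field vanishes at $(a,b)$ exactly when it is obtained by moving $b$ in its fiber, that is, when the
flat section points in the direction $\pm\delta$ at $b$. So a non-zero Jacobi field has $2m$ zeros.
By Lemma \ref{lem:W}, two distinct geodesics of $S$ cross $2m$ times, and hence $m$ times in each sense.

{\it Step 3: the point at infinity.}
Fix $\gamma_0\in G$, and write its points as $(a,b_0(a))$. Let $A$ be the annulus of pairs $(a,b)$ with
$a\in\kappa_1\gamma_0$ and with $b$ in the positive open arc from $a$ to $b_0(a)$. Let $s>0$ be the angle from
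$a$ to $b$. The points of $A$ are the directions which cross $\gamma_0$ in one sense. So the natural map
$A\to G\setminus\{\gamma_0\}$ is $m$-to-one and onto. It extends continuously to the boundary $b=b_0(a)$,
which is sent to $\gamma_0$. Hence, for any $\varepsilon>0$, a geodesic outside a suitable compact subset of $G$
has all its $m$ preimages in $\{s<\varepsilon\}$.

In a chart of $N$ centered at $p$,
$$ \Gf(b)=s\,w(a)+O(s^2), $$
where $w(a)\ne0$ has direction $\delta(a)$. This direction turns $m$ times with non-zero speed.
Passing to polar coordinates, we see that each point sufficiently near $p$, other than $p$, has exactly
$m$ preimages with $s$ small, and that $p$ has none.

It follows that $\phi$ extends continuously to the sphere $\hat G=G\cup\{\infty\}$ by $\phi(\infty)=p$,
and that the extension is injective near $\infty$. It is thus a local homeomorphism at $\infty$.
Since $\hat G$ is compact, $\phi:\hat G\to N$ is an orbifold covering.

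{\it Step 4: the covering is trivial.}
Pull $\phi$ back by $\Gf$ to an ordinary covering of $\cZ_\R$. This covering is connected, because $\hat G$
and the fibers of $\Gf$ are connected. Since $M$ is simply connected, $\pi_1(\cZ_\R)$ is generated by the fiber
of $\varpi$ through a point $a\in S$. The image of this fiber in $N$ lifts to a closed loop in $\hat G$,
namely the pencil of geodesics through $a$ completed by $\infty$. So the covering has one sheet.

Therefore $N$ has no cone point and is a sphere. For every $p$, the map $\phi$ is a diffeomorphism
$G\to N\setminus\{p\}$. In particular $\Gf(a)\ne\Gf(b)$ for $(a,b)\in\cY$, so the circles $C_x$ and the null
surfaces are embedded. Finally $\GC_{p,q}$ is the geodesic $\phi^{-1}(q)$.
\end{proof}

The normal velocity of $C_x$ in the direction $v\in T_xM$ is $\sigma_v$. For future-directed time-like
or null $v$, it has a fixed sign and at most one zero. We orient $N$ so that the domain $\Omega_x$ with
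oriented boundary $C_x$ grows toward the future. Define $\tau$ and $\tilde\Gf:\cZ_\R\to S(TN)$ as in
Section \ref{S:construct}.

\begin{Prop}\label{prop:time}
The map $(\tilde\Gf,\tau\circ\varpi):\cZ_\R\to S(TN)\times(0,1)$ is a diffeomorphism. The space $M$ is globally
hyperbolic and diffeomorphic to $S^2\times\R$. For every $q\in N$ and every neighborhood $O$ of $q$, there are
$x,x'\in M$ such that
\begin{equation}\label{eq:small}
 q\in\Omega_x\subset\overline\Omega_x\subset O,\qquad
 q\in N\setminus\overline\Omega_{x'}\subset N\setminus\Omega_{x'}\subset O.
\end{equation}
\end{Prop}
\begin{proof}
By Lemma \ref{lem:turn}, $\tilde\Gf$ is a submersion with kernel $L$. Let $\cN$ be the space of null geodesics.
Over $N\setminus\{q\}$, it is identified with the circle bundle whose fiber over $p$ is $\GC_{p,q}$.
Thus $\tilde\Gf$ induces a connected $m$-fold covering $\cN\to S(TN)$. The tangent lift of $C_x$ generates
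$\pi_1(S(TN))$, and it lifts to the closed loop of null geodesics through $x$. So $m=1$, and each fiber of
$\tilde\Gf$ is a single null geodesic.

Let $x$ run along the null geodesic over $(p,v)$. The domains $\Omega_x$ increase and $d\tau>0$.
By Proposition \ref{prop:sphere}, each $q\ne p$ lies on exactly one of the curves $C_x$, and at that moment it
passes from the outside to the inside. Hence $\overline\Omega_x$ shrinks to $\{p\}$ toward the past, and
$N\setminus\Omega_x$ shrinks to $\{p\}$ toward the future. So $\tau$ takes all values in $(0,1)$, which proves the
first assertion. Taking $p=q$ and then moving $x$ slightly in a time-like direction, we obtain (\ref{eq:small}).

The function $\tau$ is therefore proper, and $d\tau$ is positive on all future-directed time-like and null vectors.
Its level sets are compact Cauchy surfaces. They are spheres because $M$ is simply connected.
\end{proof}

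\section{Construction of twistor spaces}\label{S:twistor}

Put $\Sigma=\tau^{-1}(1/2)$ and $X=\cZ_+|_\Sigma$. Each integral curve of $L$ in $\cZ_+$ meets $X$ once and
transversally, so there is a smooth retraction $\cZ_+\to X$ along $L$. The distribution $\zE\cap T_\C X$ is the
$(0,1)$-bundle of a complex structure on the interior of $X$. The boundary $\del X$ is identified with $S(TN)$.
Let $Z_M$ be the compact space obtained from $X$ by collapsing the fibers of $\del X\to N$, and let
$\Gf:\cZ_+\to Z_M$ be the resulting map.

\begin{Prop}\label{prop:blowdown}
The complex structure extends to $Z_M$ in such a way that $N$ is a smooth totally real surface, $\Gf$ is smooth,
and $\Gf_*$ identifies $T_\C\cZ_+/\zE$ with $\Gf^*T^{1,0}Z_M$.
\end{Prop}
\begin{proof}
Call a function {\it flat} if it vanishes to infinite order along $\cZ_\R$. Let $y=(y_1,y_2)$ be real coordinates
on $N$ near $p$, regarded as functions on $\cZ_\R$. The equation $\del_{\bar\zeta}w=0$ determines the Taylor series
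of $w$ in $\eta$ from its boundary values. By Borel's lemma and a partition of unity, $y$ extends to a smooth
$\C^2$-valued function $w$ near $\Gf^{-1}(p)$ in $\cZ_+$ such that $\del_{\bar\zeta}w$ is flat.

The fields $\tilde\Gm_j$ commute with $\del_{\bar\zeta}$. So $\del_{\bar\zeta}(\tilde\Gm_jw)$ is flat, while
$\tilde\Gm_jw=0$ on $\cZ_\R$. Hence $\tilde\Gm_jw$ is flat, and $dw|_\zE$ is flat.

On $X$ we have $\Imag w=\eta\beta$ with $\beta$ smooth, and $\beta=\del_\xi y\neq0$ on the boundary.
The map
$$ (\Real w,\ \beta/|\beta|,\ \eta|\beta|):\ X\longrightarrow\R^2\times S^1\times[0,\infty) $$
restricts on $\del X$ to the identification with $S(TN)$. So it is a diffeomorphism near the boundary circle over
$p$. In other words, it gives polar coordinates about $\R^2\subset\C^2$. Thus $w$ descends to a homeomorphism from
a neighborhood of $p$ in $Z_M$ onto an open subset of $\C^2$, and this is a diffeomorphism off $N$.

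Let $E_1,E_2$ be a local frame of $\zE\cap T_\C X$ up to the boundary. The matrix $P=(E_jw_k)$ is flat.
The inverse of the real differential of $w$ is $O(\eta^{-1})$, so the matrix $P'=(E_j\bar w_k)$ has an inverse of
size $O(\eta^{-1})$. In the coordinates $w$, the complex structure is given by the Beltrami matrix ${P'}^{-1}P$.
Each differentiation in these coordinates costs only a power of $\eta^{-1}$, and $\eta$ is comparable to $|\Imag w|$.
So this matrix extends smoothly by zero across $\R^2$.

The extended almost complex structure is integrable by continuity, and $\R^2$ is totally real for it.
The Newlander-Nirenberg theorem supplies holomorphic charts. Their transition maps are continuous and holomorphic
off a real surface, so they are holomorphic.

The map $\Gf$ is smooth because $w$ is. In the interior, the flow of $L$ preserves $\zE$, which gives the last
assertion there. On the boundary it follows by continuity, since $\Gf_*$ maps $T_\C\cZ_\R$ onto $T_\C N$.
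\end{proof}

Each fiber of $\cZ_+$ is mapped to an immersed holomorphic disk $\GD_x$ with boundary $C_x$. Its normal bundle is
$T_\C M/\Pi_\zeta$. A time-like vector gives a section which is real on the boundary and has exactly one zero, simple
and interior. So the normal Maslov index is $2$, and the total Maslov index is $4$. The classes
$$ A_+=[\GD_x-\Omega_x],\qquad A_-=[\GD_x+(N\setminus\Omega_x)]=A_++[N] $$
in $H_2(Z_M,\Z)$ do not depend on $x$, and they satisfy $c_1\cdot A_\pm=2$.

\begin{Prop}\label{prop:quadric}
$Z_M$ is biholomorphic to $\CP^1\times\CP^1$ in such a way that $A_+$ and $A_-$ are the classes of the fibers of
$\pr_1$ and $\pr_2$. The maps $f_1$ and $f_2$ have degrees $1$ and $-1$.
\end{Prop}
\begin{proof}
The complement of $N$ is an open disk bundle over $S^2$. So $Z_M$ is simply connected, $\chi(Z_M)=4$ and $b_2=2$.
Since $N$ is totally real, $N^2=-2$. Let $Q$ be a section of the open disk bundle, oriented so that $Q\cdot A_\pm=1$.
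Then $Q\cdot N=0$, and $Q^2=\pm2$ because $\del X\cong\RP^3$. A compact complex surface with $b_1=0$ has $b^+\geq1$
\cite[Chapter IV]{BHPV}. Hence $Q^2=2$.

To compute $A_+\cdot N$, take $x\in\Sigma$ and a vector field $Y$ on $N$ transverse to $C_x$. Push $N$ slightly in the
direction $JY$. The result misses $\GD_x$, whose inward direction along the boundary is $J\dot C_x$. Its intersection
number with $\Omega_x$ is minus the index sum of $Y$ in $\Omega_x$, which is $-1$. Thus $A_\pm\cdot N=\pm1$, and
$$ A_\pm=\tfrac12(Q\mp N),\qquad A_\pm^2=0,\qquad A_+\cdot A_-=1. $$

Let $F$ be an irreducible complex curve in $Z_M$. It does not contain $N$, so by (\ref{eq:small}) it misses some
$\overline\Omega_x$. Then $A_+\cdot F=\GD_x\cdot F\geq0$ by positivity of intersections. In the same way
$A_-\cdot F\geq0$. So every curve is a non-negative combination of $A_+$ and $A_-$, and no curve has negative
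self-intersection. Since the canonical class has degree $-2$ on $A_+$, all the plurigenera vanish.

We have $c_1^2=2\chi+3\,\mathrm{sign}=8>0$, so $Z_M$ is projective. It is rational by Castelnuovo's criterion
\cite[Chapter VI]{BHPV}. A rational surface with $b_2=2$ and without negative curves is $\CP^1\times\CP^1$.
The two fiber classes have square zero and product $1$, so they are $A_+$ and $A_-$. The degrees of the $f_i$ are
$N\cdot A_\pm$.
\end{proof}

\begin{Prop}\label{prop:admissible}
The sphere $N\subset Z_M$ is admissible, and every $\GD_x$ has degree one.
\end{Prop}
\begin{proof}
Let $u=(u_1,u_2)$ parametrize $\GD_x$. The projection $\pr_1$ has degree $A_+^2=0$ on $A_+$. Hence the local
mapping degrees satisfy
\begin{equation}\label{eq:deg}
 \deg(u_1,\bD,\mu)=\deg(f_1,\Omega_x,\mu)\qquad\text{for }\mu\notin f_1(C_x).
\end{equation}
In particular, $\int_{\Omega_x}f_1^*\omega=\int_\bD u_1^*\omega\geq0$ for an area form $\omega$ on $\CP^1$.
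By (\ref{eq:small}), the Jacobian of $f_1$ is non-negative.

The differential $df_1$ vanishes nowhere, because $N$ is totally real. Suppose that the Jacobian vanished on a
non-empty open set $O$. Then $u_1$ would be constant for the non-empty open set of $x$ with
$\overline\Omega_x\subset O$. The tangents of these curves $C_x$ fill an open subset of $S(TN)$, so $df_1$ would
vanish somewhere. Thus the Jacobian is positive on a dense set. Since $\deg f_1=1$, Sard's theorem now gives, for
every open $O\subset N$ and every $\mu\notin f_1(\del O)$,
\begin{equation}\label{eq:01}
 \deg(f_1,O,\mu)=\begin{cases}1&(\mu\in f_1(O)),\\0&(\mu\notin f_1(O)).\end{cases}
\end{equation}

By (\ref{eq:01}) and the additivity of the degree, the fibers of $f_1$ are connected. By (\ref{eq:deg}) and
(\ref{eq:01}), $u_1$ is univalent in the interior. Its image $U$ there is therefore a connected open set disjoint from
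$f_1(C_x)$, and $f_1(\Omega_x)\setminus f_1(C_x)=U$.

Suppose that a fiber of $f_1$ has more than one point. It is connected, and it lies locally on a smooth curve because
$df_1\neq0$. So it contains a smooth arc. Choose a small disk $O$ about an interior point $q$ of the arc, which the arc
cuts into two halves. Choose $x$ with $q\in\Omega_x\subset\overline\Omega_x\subset O$. The arc cuts $\Omega_x$ into two
non-empty open sets $\Omega'$ and $\Omega''$.

The arc meets $C_x$, and $f_1$ is constant on the arc. Hence the boundaries of $\Omega'$ and $\Omega''$ are both mapped
into $f_1(C_x)$. The degrees of $f_1$ on these two sets are therefore constant on $U$. Each set has an image of positive
area, which must meet $U$. By (\ref{eq:01}) both degrees are $1$ on $U$, so the degree on $\Omega_x$ is $2$. This
contradicts (\ref{eq:01}).

Thus $f_1$ is a homeomorphism of degree $1$. The same argument, with $A_-$, the domains $N\setminus\overline\Omega_x$
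and the opposite orientation of $N$, shows that $f_2$ is a homeomorphism of degree $-1$. By (\ref{eq:deg}) and its
analogue for $u_2$, the map $\hat u$ covers each of $\Omega_x$ and $N\setminus\overline\Omega_x$ once.
\end{proof}

\section{The correspondence}\label{S:corr}

We first check that the two constructions are inverse to each other.

\begin{Prop}\label{prop:inverse}
Let $M$ be simply connected, space-time oriented and space-like Zoll, and let $N\subset Z_M$ be its admissible sphere.
\begin{enumerate}
\item The map $x\mapsto\GD_x$ is an isomorphism $M\to M_N$.
\item If $N'\subset Z$ is admissible, an isomorphism $M\to M_{N'}$ preserving the space-time orientations induces a
 biholomorphism $(Z_M,N)\to(Z,N')$ which preserves each ruling.
\end{enumerate}
\end{Prop}
\begin{proof}
The map in {\it 1} is covered by a bundle map $\cZ_\R\to\cX_\R$. This commutes with the two diffeomorphisms onto
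$S(TN)\times(0,1)$ given by Propositions \ref{prop:fibration} and \ref{prop:time}. So $M\to M_N$ is a diffeomorphism.
It preserves the null surfaces and the orientations, hence it is an isomorphism.

For {\it 2}, Proposition \ref{prop:construct} gives an evaluation map $\cZ_+\to Z$ which is constant along $L$ and along
the leaves of $\zD$. It descends to a continuous map $\Phi:Z_M\to Z$ with $\Phi(N)=N'$. Off $N$, the map $\Phi$ is a local
biholomorphism. Hence $\Phi$ is holomorphic everywhere. Its critical set is empty or a complex curve, and it lies in the
totally real surface $N$. So it is empty, and $\Phi$ is a covering of the simply connected surface $Z$.
Thus $\Phi$ is a biholomorphism. It sends $A_+$ to the fiber class of $\pr_1$, by the last paragraph of the proof of
Lemma \ref{lem:embedded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The disks are embedded by Lemma \ref{lem:embedded}. The existence and uniqueness of the structure, together with {\it 1},
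are given by Proposition \ref{prop:construct}. The space $M_N$ is simply connected and space-like Zoll, so Sections
\ref{S:null} and \ref{S:twistor} apply to it. By Proposition \ref{prop:inverse}, its twistor space is $(Z,N)$.
Now {\it 2} follows from the construction of $Z_M$, and {\it 4} follows from Proposition \ref{prop:sphere}.
The remaining assertions follow from Proposition \ref{prop:time} and its proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $M$ be any space-like Zoll Einstein-Weyl space. A finite cover of $M$ is space-time oriented and space-like Zoll.
By Lemma \ref{lem:holonomy}, the universal cover is space-like Zoll. By Proposition \ref{prop:inverse} it is some $M_N$.
Let $\Lambda$ be the deck group.

Cover $N$ by two closed hemispheres $B_1,B_2$, and choose $r_i\notin B_i$. The union $K$ of the geodesics $\GC_{p,r_i}$,
for $p\in B_i$ and $i=1,2$, is compact. Every space-like geodesic meets $K$, since two geodesics of the same null surface
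meet. In particular, all the $\Lambda$-translates of one closed geodesic meet $K$. The action is properly discontinuous,
so $\Lambda$ is finite.

The group $\Lambda$ acts on $N$, and we define $\tau$ by an invariant area density. Each element then either preserves
$\tau$ or sends it to $1-\tau$. So $\Lambda$ acts freely on the sphere $\Sigma=\tau^{-1}(1/2)$, and $|\Lambda|\le2$.
This proves {\it 2}.

If $M$ is space-time oriented, then $\Lambda$ preserves the orientation of $\Sigma$, so $\Lambda$ is trivial.
Hence the map in {\it 1} is surjective. It is injective by {\it 2} of Proposition \ref{prop:inverse}.
\end{proof}

\begin{Rem}\label{rem:orient}
Reversing the time orientation exchanges $A_+$ and $A_-$. Reversing the orientation of the null circles replaces $Z_M$ by
its complex conjugate. So, if orientations are ignored, the simply connected space-like Zoll spaces correspond to
admissible spheres modulo all holomorphic and antiholomorphic automorphisms of $Z$.
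\end{Rem}

\begin{proof}[Proof of Corollary \ref{cor}]
By the main theorem of \cite{LM09}, the space-time oriented, globally hyperbolic, conformally compact Einstein-Weyl spaces
are exactly the spaces $M_N$ with $N$ the graph of an orientation-reversing diffeomorphism. Every $M_N$ is globally
hyperbolic, and it determines $N$ as in Remark \ref{rem:orient}. This gives {\it 1}.

For the examples, identify $\CP^1$ with the unit sphere in $\R^3$. For $s>-1$ put
$$ F_s(x,y,z)=\frac{(x,\,y,\,z^3+sz)}{|(x,\,y,\,z^3+sz)|},\qquad
 N_s=\{(F_s(P),-P)\mid P\in S^2\}. $$
Each $N_s$ is a real-analytic embedded sphere. The map $F_s$ preserves longitudes and is a local diffeomorphism at the poles.
The tangent of the new latitude is $(z^3+sz)/\sqrt{1-z^2}$, and
$$ \frac d{dz}\,\frac{z^3+sz}{\sqrt{1-z^2}}=\frac{s+3z^2-2z^4}{(1-z^2)^{3/2}}. $$
So $F_s$ is a diffeomorphism for $s>0$. The map $F_0$ is a homeomorphism whose differential has rank one along the equator.
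For $s<0$, the map $F_s$ is not injective.

The sphere $N_0$ is the graph, over the second factor, of the map $P\mapsto F_0(-P)$. The differential of this map is
non-zero and has non-positive determinant, so it is nowhere complex linear. Hence $N_0$ is totally real and admissible,
but it is not the graph of a diffeomorphism. The space $M_{N_0}$ proves {\it 2}.

The first assertion of {\it 3} is contained in Theorem \ref{thm:B}. Every sphere $C^1$-close to the standard one is the graph
of an orientation-reversing diffeomorphism, so it is admissible. Finally, for small $s<0$ the sphere $N_s$ is totally real and
not admissible. By increasing $s$, we join it through totally real spheres to the graph of a diffeomorphism, and hence to the
standard sphere.
\end{proof}

\begin{Rem}
In the definition of $N_0$, the antipodal map may be replaced by any orientation-reversing diffeomorphism. This gives an
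infinite-dimensional family of space-like Zoll Einstein-Weyl structures on $S^2\times\R$ which are not conformally compact.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven:
 {\it Compact complex surfaces}, 2nd ed., Springer (2004).
\bibitem{BP} J.~Bohr, G.~P.~Paternain:
 {\it Zoll magnetic structures and ruled surfaces}, arXiv:2606.25173.
\bibitem{Ep} D.~B.~A.~Epstein:
 {\it Periodic flows on three-manifolds}, Ann. of Math. {\bf 95} (1972), 66--82.
\bibitem{Hi} N.~J.~Hitchin:
 {\it Complex manifolds and Einstein's equations}, Lecture Notes in Math. {\bf 970} (1982), 73--99.
\bibitem{Ho} N.~Honda:
 {\it Hyperelliptic curves, minitwistors, and spacelike Zoll spaces}, arXiv:2502.11388.
\bibitem{HN} N.~Honda, F.~Nakata:
 {\it The Einstein-Weyl spaces associated to Segre quartic surfaces}, arXiv:2208.13567.
\bibitem{IS} S.~Ivashkovich, A.~Sukhov:
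 {\it Schwarz reflection principle, boundary regularity and compactness for $J$-complex curves},
 Ann. Inst. Fourier {\bf 60} (2010), 1489--1513.
\bibitem{Le} C.~LeBrun:
 {\it Twistors, holomorphic disks, and Riemann surfaces with boundary}, arXiv:math/0508038.
\bibitem{LM02} C.~LeBrun, L.~J.~Mason:
 {\it Zoll manifolds and complex surfaces}, J. Differential Geom. {\bf 61} (2002), 453--535.
\bibitem{LM09} C.~LeBrun, L.~J.~Mason:
 {\it The Einstein-Weyl equations, scattering maps, and holomorphic disks},
 Math. Res. Lett. {\bf 16} (2009), 291--301.
\bibitem{MS} D.~McDuff, D.~Salamon:
 {\it $J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. (2004).
\bibitem{Mo} D.~Montgomery:
 {\it Pointwise periodic homeomorphisms}, Amer. J. Math. {\bf 59} (1937), 118--120.
\bibitem{MoS} P.~Mounoud, S.~Suhr:
 {\it On spacelike Zoll surfaces with symmetries}, arXiv:1402.5377.
\bibitem{Na} F.~Nakata:
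 {\it A construction of Einstein-Weyl spaces via LeBrun-Mason type twistor correspondence},
 Comm. Math. Phys. {\bf 289} (2009), 663--699. Statement numbers refer to arXiv:0806.2696.
\bibitem{Ro} F.~Rochon:
 {\it On the uniqueness of certain families of holomorphic disks},
 Trans. Amer. Math. Soc. {\bf 363} (2011), 633--657.
\bibitem{Sm} S.~Smale:
 {\it Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. {\bf 10} (1959), 621--626.
\end{thebibliography}

\end{document}
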